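\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}

\title[Sums of squares over fields of odd degree]
{Elementary proofs for sum of squares decompositions over fields of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S. Laplagne found a sextic form with rational coefficients that is irreducible
over $\C$ and is a sum of three squares over $\Q(\sqrt[3]{2})$, but is not a sum
of squares over $\Q$. His proof is a computer calculation. We prove the same
theorem, for the same polynomial, by hand. Restricting to two planes leaves a
family of quadratic forms with two parameters, and evaluating at three points
shows that only one of these forms is positive semidefinite. We also give a proof
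of a few lines for a related quartic, and a direct proof that no such example
exists with two squares.
\end{abstract}

\maketitle

\section{Introduction}

The study of sums of squares of real polynomials goes back to D. Hilbert
\cite{Hilbert}, who found all the degrees and numbers of variables in which they
account for every non-negative polynomial. Today such decompositions are computed
numerically by semidefinite programming, and an exact certificate has to be
recovered from the approximation. H. Peyrl and P. Parrilo \cite{PP} showed how to
obtain a rational certificate when the program is strictly feasible.

B. Sturmfels asked whether a rational polynomial that is a sum of squares over
$\R$ must be one over $\Q$. C. Hillar \cite{Hillar} proved that a decomposition
over a totally real number field can be replaced by a rational one, and
C. Scheiderer \cite{Scheiderer} showed that the answer is negative in general.
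Scheiderer's examples split into linear factors over $\C$ and come from fields of
even degree. He asked whether there are absolutely irreducible examples, and
whether a decomposition over a field of odd degree always implies a rational one
\cite[Questions 5.1 and 5.3]{Scheiderer}.

S. Laplagne \cite[Theorem 5.1]{L1} settled both questions with one sextic in four
variables. His proof starts from a $126$-dimensional space of $20\times20$ Gram
matrices and cuts it down to a point in six rounds of facial reduction in Maple.
The last round uses a root of a polynomial of degree $12$, and irreducibility is a
separate machine computation. There are also examples of degree four (see the
introduction of \cite{CS}). One of them, due to J. Capco, Laplagne and Scheiderer,
is treated in \cite[Section 3.1]{L2} by means of a positive semidefinite
$10\times10$ matrix over a field of degree six, which is found numerically and
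checked in Maple. That paper mentions a different proof for the quartic by the
three authors. We have not seen it, and it may overlap with our Section
\ref{sec:quartic}.

The examples below, and the identity \eqref{eq:ABC} behind them, are taken from
these works. Constraining the summands by real zeros is a classical idea, used in
\cite{PP,Scheiderer,L1}, and comparing decompositions through quadratic forms is
the Gram matrix method of \cite{CLR}. What we add is to keep as variables the two
unknowns that Laplagne eliminates when he builds the sextic. The Gram matrix then
depends on only two parameters, which are determined by comparing the sides of a
triangle.

Our main contribution is a proof of \cite[Theorem 5.1]{L1} that needs no computer
(Section \ref{sec:three}). We also give a direct proof of the theorem on two
squares \cite[Theorem 4.1]{L1} (Section \ref{sec:two}), and a still shorter answer
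to Scheiderer's two questions using the quartic (Section \ref{sec:quartic}). These
three sections are independent of each other.

\section{Preliminaries and notation}

We write $\alpha=\sqrt[3]{2}\in\R$ and $I=\sqrt{-1}$. A bar denotes complex
conjugation of coefficients. For vectors of polynomials we put
$a\cdot b=\sum a_ib_i$ and $|a|^2=a\cdot a$. Since $\alpha^3=2$,
\begin{equation}\label{eq:ABC}
|a+\alpha b+\alpha^2c|^2=A+\alpha B+\alpha^2C,
\end{equation}
where
\[
A=|a|^2+4\,b\cdot c,\qquad B=2\,a\cdot b+2|c|^2,\qquad C=2\,a\cdot c+|b|^2 .
\]

We use two standard facts. First, if a form of degree $2d$ equals $\sum q_j^2$
with real polynomials $q_j$, then each $q_j$ is a form of degree $d$ that vanishes
at all its real zeros. Second, a non-degenerate indefinite ternary quadratic form
divides every ternary form that vanishes at its real zeros. This follows from
B\'ezout's theorem, because the conic is irreducible and has infinitely many real
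points.

\section{Two squares over a field of odd degree}\label{sec:two}

We first explain why an example needs three squares. We take a norm, as in
\cite{L1}. The appeal made there to \cite[Theorem A]{CLRR} is replaced by the
usual cancellation argument in a unique factorization domain.

\begin{theorem}[{\cite[Theorem 4.1]{L1}}]
Let $K$ be a number field of odd degree $d$ and let $x=(x_1,\dots,x_n)$. If
$f\in\Q[x]$ equals $p_1^2+p_2^2$ with $p_1,p_2\in K[x]$, then $f$ is a sum of two
squares in $\Q[x]$.
\end{theorem}

\begin{proof}
Assume $f\ne0$. The product $R(Z)=\prod_\sigma(\sigma p_1+Z\,\sigma p_2)$ over the
embeddings $\sigma\colon K\to\C$ has rational coefficients, and $R(I)R(-I)=f^d$.
Write $R(I)/f^{(d-1)/2}=g/h$ with $g,h\in\Q(I)[x]$ coprime. Then
$fh\bar h=g\bar g$, so $h$ divides $\bar g$. Writing $\bar g/h=q_1+Iq_2$ with
$q_1,q_2\in\Q[x]$, we get $f=q_1^2+q_2^2$.
\end{proof}

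\section{Three squares over a field of odd degree}\label{sec:three}

We begin with Laplagne's construction, in coordinates suited to the proof. Take
six variables $x,y,z,w,s,t$ and the vectors
\[
a=\Bigl(\frac{7s-3t}{4},\ \frac{t-s}{4},\ 21z\Bigr),\qquad
b=(x,\,3x,\,y),\qquad c=(z,\,x+7z,\,w).
\]
Then $A,B,C$ are rational quadratic forms in these variables, and
\begin{equation}\label{eq:BC}
B=2(xs+U),\qquad B+4C=2(ut+V),
\end{equation}
where $u=x+4z$ and
\[
U=w^2+21yz+x^2+14xz+50z^2,\qquad V=U+20x^2+2y^2+84zw .
\]
For a polynomial $P$ in the six variables, let $P^*$ be the result of substituting
$s=-U/x$ and $t=-V/u$. Thus $B^*=C^*=0$. We define $f=(2xu)^2A^*$, that is,
\begin{equation}\label{eq:f}
\begin{split}
f={}&\tfrac14(3xV-7uU)^2+\tfrac14(uU-xV)^2\\
&+4x^2u^2(12x^2+88xz+441z^2+4yw).
\end{split}
\end{equation}
This is exactly the polynomial of \cite{L1}. Its expansion is given in Appendix
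\ref{app} for comparison, and is not used in the proof.

\begin{theorem}[{\cite[Theorem 5.1]{L1}}]\label{thm:main}
The form $f\in\Q[x,y,z,w]$ is a sum of three squares in $\Q(\alpha)[x,y,z,w]$, it
is not a sum of any number of squares in $\Q[x,y,z,w]$, and it is irreducible
over $\C$.
\end{theorem}

\begin{proof}
Put $p=a+\alpha b+\alpha^2c$. The three entries of $2xu\,p^*$ are polynomials over
$\Q(\alpha)$, and $f=|2xu\,p^*|^2$ by \eqref{eq:ABC}. This is the first assertion.

Now let $f=q_1^2+\dots+q_r^2$ be any decomposition over $\R$. In three steps we
find real linear forms $\ell_j$ in the six variables such that
\begin{equation}\label{eq:unique}
q_j=2xu\,\ell_j^*\qquad\text{and}\qquad \ell_1^2+\dots+\ell_r^2=|p|^2 .
\end{equation}

\smallskip
\noindent\textbf{Two planes.}
By \eqref{eq:f}, we have $f=\frac{25}{2}(uU)^2$ on the plane $x=0$ and
$f=\frac52(xV)^2$ on the plane $u=0$. The ternary forms
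\[
U|_{x=0}=w^2+z(21y+50z),\qquad V|_{u=0}=(w+42z)^2+2y^2+21yz-1434z^2
\]
are non-degenerate and indefinite. So on the first plane the cubic $q_j$ is
divisible by both $u$ and $U$, and equals $\lambda uU$ for some $\lambda\in\R$. In
the same way it equals $\mu xV$ on the second plane. Hence
$q_j-\lambda uU-\mu xV=xuL$ for a linear form $L(x,y,z,w)$, and
$\ell_j=\frac12(L-\lambda s-\mu t)$ satisfies $q_j=2xu\,\ell_j^*$.

If $q_j$ is rational, this last equation is a solvable rational linear system for
the coefficients of $\ell_j$, and we choose $\ell_j$ rational.

\smallskip
\noindent\textbf{Two parameters.}
The quadratic form $H=\sum\ell_j^2-|p|^2$ satisfies $H^*=0$. We claim that it is a
linear combination of $B$ and $C$. It has no term in $s^2$ or $t^2$, since these
would give $H^*$ a double pole along $x=0$ or $u=0$. So
$H=\kappa st+sL_1+tL_2+H_0$, with $\kappa\in\R$ and forms $L_1,L_2,H_0$ in
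$x,y,z,w$, and
\[
0=xuH^*=\kappa UV-uUL_1-xVL_2+xuH_0 .
\]
Setting $x=u=0$ gives $\kappa w^2(w^2+2y^2)=0$, so $\kappa=0$. Then $x$ divides
$L_1$ and $u$ divides $L_2$, say $L_1=\kappa_1x$ and $L_2=\kappa_2u$, and it
follows that $H_0=\kappa_1U+\kappa_2V$. Thus $H=\kappa_1(xs+U)+\kappa_2(ut+V)$,
and \eqref{eq:BC} proves the claim.

\smallskip
\noindent\textbf{Three points.}
On the subspace $N=\{p=0\}\subset\R^6$ we have $H=\sum\ell_j^2\ge0$. There the
vectors $a$, $\alpha b$, $\alpha^2c$ add up to zero, so they are the sides of a
triangle. Put
\[
d_1=|a|^2-|\alpha^2c|^2,\qquad d_2=|\alpha b|^2-|\alpha^2c|^2 .
\]
By the law of cosines, on $N$ we have
\begin{align*}
\alpha B&=2\,a\cdot\alpha b+|\alpha^2c|^2=-d_1-d_2,\\
\alpha^2C&=2\,a\cdot\alpha^2c+|\alpha b|^2=-d_1+2d_2 .
\end{align*}
These relations are invertible. Hence $H=k_1d_1+k_2d_2$ on $N$, with constants
$k_1,k_2$ that both vanish only if $H=0$ on all of $\R^6$.

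Every real $(x,y,z,w)$ with $21z+\alpha y+\alpha^2w=0$ extends to a point of $N$,
since the first two entries of $p=0$ can be solved for $s,t$. We use three such
points.
\begin{itemize}
\item At $(0,\alpha,0,-1)$ we have $\alpha b=-\alpha^2c\ne0$ and $a=0$. So $d_1<0$
and $d_2=0$, which gives $k_1\le0$.
\item At $(0,0,-\alpha^2,21)$ we have $b=0$ and $a=-\alpha^2c\ne0$. So $d_1=0$ and
$d_2<0$, which gives $k_2\le0$.
\item At $(1,0,0,0)$ both $d_1=10\alpha^2+12$ and $d_2=10\alpha^2-2\alpha$ are
positive, so $H\ge0$ now forces $k_1=k_2=0$.
\end{itemize}
Therefore $H=0$, and \eqref{eq:unique} is proved.

\smallskip
\noindent\textbf{No rational decomposition.}
The coefficient of $y^2$ in $|p|^2$ is $\alpha^2\notin\Q$. By \eqref{eq:unique} the
$\ell_j$ cannot all be rational, and so neither can the $q_j$.

\smallskip
\noindent\textbf{Irreducibility.}
The entries of $p$ are linearly independent, so $|p|^2$ has rank three. By
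\eqref{eq:unique}, $f$ is not a sum of two real squares.

Call the terms of highest total degree in $y,w$ the \emph{leading part} of a form.
Leading parts are multiplicative. By \eqref{eq:f}, the leading part of $f$ is
\[
\bigl(3xy^2-2(x+7z)w^2\bigr)^2+\bigl(2zw^2-xy^2\bigr)^2=T\bar T,
\]
where $T=x\bigl((3-I)y^2-2w^2\bigr)-(14-2I)w^2z$. The form $T$ is irreducible,
being linear in $z$ with coprime coefficients, and it is not proportional to
$\bar T$. If $f$ were a product of two non-constant complex forms, then after
scaling one of them, say $g$, would have leading part $T$. Then $g$ and $\bar g$
would be irreducible, non-proportional cubic factors of $f$. This gives
$f=g\bar g$, a sum of two real squares, which is a contradiction.
\end{proof}

\section{An example of degree four}\label{sec:quartic}

If we only want some form with the three properties of Theorem \ref{thm:main}, the
argument is shorter. Apply \eqref{eq:ABC} to the scalars $x,y,z$, so that now
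\[
A=x^2+4yz,\qquad B=2xy+2z^2,\qquad C=2xz+y^2,
\]
and define
\[
F(x,y,z,w)=B^2+C^2+(4A+4B+2C)w^2+5w^4 .
\]
This is a rescaling of the quartic of Capco, Laplagne and Scheiderer in
\cite[Section 3.1]{L2}, which equals $2F(x_2,x_1,x_3,\sqrt2\,x_0)$.

\begin{theorem}
The form $F$ is a sum of three squares over $\Q(\alpha)$, it is not a sum of
squares over $\Q$, and it is irreducible over $\C$.
\end{theorem}

\begin{proof}
From \eqref{eq:ABC} and $(2-2\alpha)^2+(1-2\alpha^2)^2=5$ we get
\[
F=\bigl(B+(2-2\alpha)w^2\bigr)^2+\bigl(C+(1-2\alpha^2)w^2\bigr)^2
+4w^2(x+\alpha y+\alpha^2z)^2 .
\]

Suppose that $F=\sum(h_j+\ell_jw+\nu_jw^2)^2$ with forms
$h_j,\ell_j,\nu_j\in\Q[x,y,z]$ of degrees $2,1,0$. Since $\sum h_j^2=B^2+C^2$, each
$h_j$ vanishes at the common zeros $(1,0,0)$ and $(-1,\alpha^2,\alpha)$ of $B$ and
$C$. Subtract rational multiples of $B$ and $C$ from $h_j$ to remove the terms in
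$z^2$ and $y^2$. By the first zero, the remainder involves only $xy,xz,yz$. At the
second zero these take the $\Q$-independent values $-\alpha^2,-\alpha,2$, so the
remainder is $0$.

The coefficient of $w^2$ in $F$ is $\sum\ell_j^2+2\sum\nu_jh_j$. Hence
$\frac14\sum\ell_j^2=A+\lambda B+\mu C$ with $\lambda,\mu\in\Q$. This form is
positive semidefinite, so $\lambda,\mu\ge0$ and
\[
0\le\det\begin{pmatrix}1&\lambda&\mu\\ \lambda&\mu&2\\ \mu&2&2\lambda\end{pmatrix}
=6\lambda\mu-(2\lambda^3+\mu^3+4).
\]
By the inequality of arithmetic and geometric means, this holds only if
$2\lambda^3=\mu^3=4$, which is impossible for $\lambda\in\Q$.

Finally, $F|_{w=0}=(B+IC)(B-IC)$, and both factors are irreducible, being linear
in $x$ with coprime coefficients. As $F$ has degree two in $x$, a non-trivial
factorization of $F$ would consist of two quadratic forms of degree one in $x$. The
coefficient $4(y^2+z^2+w^2)$ of $x^2$ would then be a product of two linear forms,
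but it has rank three.
\end{proof}

\appendix
\section{Expansion of the sextic}\label{app}

The two cubics that are squared in \eqref{eq:f} are
\begin{align*}
\tfrac12(3xV-7uU)={}&-2(x+7z)w^2+126xzw+3xy^2-42z(x+7z)y\\
&+28x^3-42x^2z-296xz^2-700z^3,\\
\tfrac12(uU-xV)={}&2zw^2-42xzw-xy^2+42z^2y\\
&-10x^3+2x^2z+28xz^2+100z^3 .
\end{align*}
Collecting \eqref{eq:f} by monomials in $y,w$ gives
\begin{align*}
f={}&(4x^2+56xz+200z^2)w^4-(504x^2z+3696xz^2)w^3\\
&-(12x^2+88xz)y^2w^2+(168x^2z+2352xz^2+8400z^3)yw^2\\
&+(-112x^4-656x^3z+20008x^2z^2+11200xz^3+20000z^4)w^2\\
&+840x^2zy^2w+(16x^4+128x^3z-10328x^2z^2-77616xz^3)yw\\
&+(7896x^4z-10752x^3z^2-76944x^2z^3-184800xz^4)w\\
&+10x^2y^4-(252x^2z+1848xz^2)y^3\\
&+(188x^4-256x^3z-68x^2z^2+20296xz^3+88200z^4)y^2\\
&+(-2352x^4z-13776x^3z^2+49728x^2z^3+235200xz^4+420000z^5)y\\
&+932x^6-1656x^5z-10020x^4z^2+3520x^3z^3\\
&+175824x^2z^4+420000xz^5+500000z^6 .
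\end{align*}
These are the $44$ terms printed in \cite[Theorem 5.1]{L1}.

\end{document}
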